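\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
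\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Relaxation and destruction of Anderson localization for the Kirchhoff-Pohozaev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a condition on the perturbative determinant of the Lax operator under which a solution of the Kirchhoff-Pohozaev equation relaxes to an explicit equilibrium. The condition holds for generic data of negative energy on any complete manifold with spectrum $[0,\infty)$, whatever the spectral type. For the Anderson model in the localized regime, in any dimension, we prove that the solution with any given finitely supported datum of negative energy, however small, almost surely leaves every finite region along a set of times of density one. If the spectrum starts at zero, its pure point spectral measure converges to an explicit absolutely continuous one, and in dimension $d\geq2$, under exponential localization, it spreads at least like a power of time. For $d\geq 2$ and unbounded disorder we show that localization fails also for the classical Kirchhoff equation.
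\end{abstract}

\section{Introduction}

Let $\cL$ be a real separable Hilbert space and let $D\geq0$ be an injective self-adjoint operator on $\cL$. We have two examples in mind: $D^2=-\Delta_g$ on a complete Riemannian manifold (acting on functions with zero average if the volume is finite), and the Anderson operator on $\Z^d$. We consider the Kirchhoff-Pohozaev equation (KiPo)
\begin{equation}\label{KiPo}
u_{tt}+A^2D^2u=0,\qquad A:=\frac1{1+\norm{Du}^2},
\end{equation}
whose Hamiltonian, with $v:=u_t$, is
\[
H(u,v)=\tfrac12\norm v^2-\tfrac12A .
\]
We work in the region $H<0$, which contains all small data and all data at rest.

Pohozaev \cite{Poh} found a second conservation law for \eqref{KiPo}, and Boiti and Manfrin \cite{BM} found infinitely many. These were made explicit, and shown to commute, by Campos, Killip and Vi\c san \cite{CKV} and by Bambusi, Haus, Marrocco and Procesi \cite{BHMPa}. Both papers use them to bound Sobolev norms. In \cite{BHMPb} the latter authors constructed a Lax pair on compact manifolds and computed the perturbative determinant $\Delta(\kappa)$ of the Lax operator. They left open whether this structure makes the equation actually integrable on a general manifold.

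We ask what the Lax pair says about the motion when the spectrum of $D^2$ is not discrete; compact manifolds are not treated here. The sharpest test is a medium with dense pure point spectrum. There the linearized equation is a system of independent oscillators, exactly as on a compact manifold, and one would expect the integrals of motion to confine small solutions to invariant tori. We prove that the opposite happens:
\begin{center}
{\it in an Anderson localized medium, a finitely supported datum of negative energy almost surely gives a solution of} KiPo {\it whose energy escapes entirely to infinity, along a set of times of density one.}
\end{center}
There is no threshold on the amplitude, and the integrals of motion are what drives the proof. They also determine the final state. If the spectrum starts at zero, the spectral measure of $Du(t)$, which is pure point for every $t$, converges to
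\begin{equation}\label{limit}
d\sigma_\infty(\lambda)=\frac{1}{\pi\lambda}\sqrt{\frac{\Delta_-(\lambda+i0)}{-2H}}\;d\lambda,\qquad \Delta_-:=\max(-\Delta,0).
\end{equation}
In dimension $d\geq2$ we also get a power law lower bound on the spreading. These results come from a criterion valid for every $D$, which applies as well to generic data on any manifold with spectrum $[0,\infty)$. Part of the argument does not need the Lax pair, and it gives delocalization for the classical Kirchhoff equation.

Whether a nonlinearity destroys Anderson localization is an old question, surveyed in \cite{FKS}. For local nonlinearities, simulations show power law spreading \cite{PS}. Rigorous work has pointed the other way: there are localized invariant tori \cite{FSW,BW}, and localization persists for very long times \cite{WZ,CSZ}. We know of no earlier example of an autonomous Hamiltonian nonlinearity that completely delocalizes arbitrary small localized data. We stress that the Kirchhoff nonlinearity is nonlocal, and that we claim nothing about local ones.

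\medskip

The proofs are organized as follows. Each spectral component of $u$ solves $\ddot\psi+\lambda A(t)^2\psi=0$. Conservation of $\Delta$ forbids exponential growth for this equation on the set $\cS$ of those $\lambda$ at which $\Delta$ is not real and nonpositive. The Lyapunov exponent belongs to $H^{1/2}$, so it vanishes identically as soon as $\cS$ contains sufficiently many exponentially small pieces. This prevents any mode from keeping its energy, and it forces the tension to become constant (Sections \ref{sec:linear} and \ref{sec:det}). In Section \ref{sec:thick} we show that the eigenfunctions localized far from the datum provide the required pieces. Section \ref{sec:proofs} concludes.

Several ingredients have classical models. The matrix $G$ of Section \ref{sec:det} is the analogue of the Lax matrix of the Neumann system \cite{Mos}, whose relaxation in the limit of many modes is studied in the physics literature \cite{BCLN}. Lemma \ref{transfer} is in the spirit of \cite{LS}, and Lemma \ref{mode} rests on a finite time version of a formula of Johnson and Moser \cite{JM}. Lemma \ref{rigidity} is a deterministic relative of Kotani's theorem \cite{Kot} and of the sum rules for strings \cite{BD}. That exponentially small sets can be large for potential theory is familiar from orthogonal polynomials \cite{ST}; for random intervals of the critical size met here, see \cite{Qui}.

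\section{Main results}

\subsection{Preliminaries and a criterion for relaxation}

Let $\cH^2:=\Dom(D^2)\times\Dom(D)$, with the graph norms, and let $\cH^2_-$ be its open subset $\{H<0\}$. Equation \eqref{KiPo} is globally well posed in $\cH^2$ \cite{Poh,CKV}, and it conserves $H$ and
\[
A^{-1}\norm{Dv}^2+A\norm{D^2u}^2-\ip{Du}{Dv}^2\ \geq\ \norm{Dv}^2+A\norm{D^2u}^2 .
\]
Hence a solution with datum $(u_0,v_0)\in\cH^2_-$ satisfies, for all $t$,
\begin{equation}\label{apriori}
-2H\leq A\leq1,\qquad \norm v+\norm{Du}+\norm{Dv}+\norm{D^2u}+|\dot A|\leq C .
\end{equation}
Put $R_\kappa:=(D^2-\kappa)^{-1}$, extend the scalar product bilinearly, and define
\[
U:=1-\kappa\ip{Du}{R_\kappa Du},\quad V:=A-\ip{Dv}{R_\kappa Dv},\quad Q:=\ip{Du}{R_\kappa Dv},
\]
\begin{equation}\label{Delta}
\Delta(\kappa):=UV-\kappa Q^2 .
\end{equation}
This is the expression for the perturbative determinant of the Lax operator found in \cite[Theorem 2.4]{BHMPb}; we take it as a definition. It is a constant of motion (Lemma \ref{conj}) and has boundary values almost everywhere. We write $J_n(\lambda):=[\lambda-\frac1n,\lambda+\frac1n]$.

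\begin{definition}
The stability set of a datum is
\[
\cS:=\{\lambda>0:\ \Delta(\lambda+i0)\notin(-\infty,0]\}.
\]
It is thick in an open interval $I\subset(0,\infty)$ if, for every compact $K\subset I$,
\[
\inf_{\beta>0}\ \liminf_{n\to\infty}\ \bigl|\{\lambda\in K:\ |\cS\cap J_n(\lambda)|<e^{-\beta n}\}\bigr|=0 .
\]
\end{definition}

We say that a function of time converges \emph{in density} if it converges as $t\to+\infty$ along a set of times of density one. For a bounded real function $F$ with limit $F_\infty$, this is the same as $\frac1t\int_0^t|F-F_\infty|\to0$. Countably many such convergences hold along a common set of times. We denote by $\Pi_\nu$ and $\Pi_K$ the spectral projectors of $D^2$ on $\{\nu\}$ and on $K$.

\begin{theorem}[\textbf{Relaxation}]\label{criterion}
Let $(u_0,v_0)\in\cH^2_-$ and $c_\infty:=\sqrt{-2H}$.
\begin{itemize}
\item[(a)] If $\phi$ is in the continuous subspace of $D^2$, then $\ip\phi{Du(t)}$ and $\ip\phi{v(t)}$ tend to zero in density. The same holds if $D^2\phi=\nu\phi$, provided $\cS$ is thick in a neighborhood of $\nu$ and $\Pi_\nu u_0$, $\Pi_\nu v_0$ are linearly dependent.
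\item[(b)] Assume that $\cS$ is thick in $(0,\infty)$. Then, in density, $A(t)\to c_\infty$ and the spectral measures of $Du(t)$ and $v(t)$ converge weakly to $\sigma_\infty$ and $c_\infty^2\sigma_\infty$, where
\begin{equation}\label{stieltjes}
1-\kappa\int\frac{d\sigma_\infty(\lambda)}{\lambda-\kappa}=\frac{\sqrt{\Delta(\kappa)}}{c_\infty},\qquad\kappa<0 .
\end{equation}
If the spectrum of $D^2$ is pure point and simple, $\sigma_\infty$ is the absolutely continuous measure \eqref{limit}.
\end{itemize}
\end{theorem}

Neither assumption on $\nu$ in (a) can be dropped: $\Pi_\nu u\wedge\Pi_\nu v$ is conserved, and a single eigenfunction gives a periodic solution. Thickness, however, is the typical case.

\begin{theorem}\label{generic}
Assume that the spectrum of $D^2$ is $[0,\infty)$ or an interval $[0,b]$. Then $\cS$ is thick in $(0,\infty)$ for all data in a dense $G_\delta$ subset of $\cH^2_-$. If the eigenvalues of $D^2$, if any, are simple, then for these data $(Du,v)\rightharpoonup0$ in density. In particular, no nonempty open subset of $\cH^2_-$ is covered by compact invariant sets.
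\end{theorem}

No hypothesis is made on the spectral type. The spectrum is $[0,\infty)$, for instance, on every complete noncompact manifold with nonnegative Ricci curvature \cite{Wan}.

\subsection{Random media}

Let now $\cL=\ell^2(\Z^d)$, let $|x|$ be the sup norm, and let
\begin{equation}\label{anderson}
(D^2u)_x=\sum_{x'\sim x}(u_x-u_{x'})+\omega_xu_x .
\end{equation}
We use the following assumptions.
\begin{itemize}
\item[(H1)] The $\omega_x$ are i.i.d.\ with bounded density $\varrho$, and $\E\,\omega_0^d<\infty$. The support of $\varrho$ is an interval in $[0,\infty)$, and $\varrho$ is bounded away from zero on compact subsets of its interior.
\item[(H2)] Almost surely, $D^2$ has pure point spectrum.
\item[(H3)] $\E\sup_{|h|\leq1}|\ip{\delta_0}{h(D^2)\delta_x}|\leq Ce^{-|x|/C}$, the supremum being over Borel functions.
\end{itemize}
Assumption (H2) holds for $d=1$ at any disorder \cite{CKM}, and for any $d$ when $\norm\varrho_\infty$ is small \cite{AM}. For $d=2$ and uniform distributions it has been announced at any disorder \cite{OAI}. Assumption (H3) holds, for example, for the uniform distribution on $[0,W]$ with $W$ large \cite{Aiz,AW}. It implies that, for the \emph{linear} equation with finitely supported data, all moments $\sum_x|x|^qv_x^2$ are bounded in time.

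\begin{theorem}[\textbf{Delocalization}]\label{main}
Let $d\geq1$ and assume (H1), (H2). Let $u_0,v_0$ be finitely supported and not both zero. Almost surely on the event $\{H<0\}$, the solution of KiPo has the following properties.
\begin{itemize}
\item[(i)] For every $x\in\Z^d$, $u_x(t)\to0$ and $v_x(t)\to0$ in density.
\item[(ii)] If $0\in\supp\varrho$, the conclusions of Theorem \ref{criterion}(b) hold, with $\sigma_\infty$ given by \eqref{limit}. In particular $\norm{v(t)}^2\to c_\infty-c_\infty^2>0$ in density.
\item[(iii)] If in addition $d\geq2$ and (H3) holds, then, with $\alpha=1/(500d)$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\sum_{|x|\leq t^\alpha}v_x(s)^2\,ds=0 .
\]
\end{itemize}
\end{theorem}

By (ii) and (iii), the time average of $\sum_x|x|^2v_x^2$ grows at least like $t^{2\alpha}$. We have not tried to optimize $\alpha$.

Our last result concerns a general tension law,
\begin{equation}\label{kirchhoff}
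u_{tt}+m(\norm{Du}^2)D^2u=0,
\end{equation}
where $m\in C^1([0,\infty))$ is strictly monotone and $\inf m>0$. The classical Kirchhoff equation is $m(s)=1+s$. Put $E_x:=v_x^2+\omega_xu_x^2+\frac12\sum_{x'\sim x}(u_x-u_{x'})^2$.

\begin{theorem}\label{anylaw}
Let $d\geq2$, assume (H1), (H2) and $\supp\varrho=[0,\infty)$, and let $f\neq0$ be finitely supported. Almost surely, for every such $m$ and every $(a,b)\neq(0,0)$, the solution of \eqref{kirchhoff} with datum $(af,bf)$ is global and
\begin{equation}\label{escape}
\inf_{R>0}\ \limsup_{t\to\infty}\sum_{|x|>R}E_x(t)>0 .
\end{equation}
In particular $\sum_x|x|^qE_x(t)$ is unbounded for every $q>0$.
\end{theorem}

An exponential distribution with large mean satisfies these assumptions.

\section{The linear equation with variable tension}\label{sec:linear}

From now on $K,K'\subset(0,\infty)$ are compact intervals, with $K$ in the interior of $K'$. Let $c:[0,\infty)\to[c_1,c_2]$ be continuous, $c_1>0$, and let $T(t,\kappa)\in SL_2(\C)$ be the matrix sending $(\psi,\dot\psi)(0)$ to $(\psi,\dot\psi)(t)$ for
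\begin{equation}\label{hill}
\ddot\psi+\kappa\,c(t)^2\psi=0 .
\end{equation}
For $t\geq1$ and a unit vector $e\in\R^2$ define
\[
g_t^e(\kappa):=\frac1{2t}\log\bigl(1+|T(t,\kappa)e|^2\bigr)\ \leq\ g_t(\kappa):=\frac1{2t}\log\bigl(1+\norm{T(t,\kappa)}_{HS}^2\bigr).
\]
These functions are smooth, nonnegative and subharmonic on $\C$. They are locally bounded uniformly in $t$, because $\norm T\leq e^{(1+c_2^2|\kappa|)t}$.

\begin{lemma}\label{subh}
The functions $g_t$ and $g^e_t$ are bounded in $H^{1/2}(K')$, uniformly in $t$. For $\kappa$ close enough to $K$, with $\Im\kappa>0$,
\begin{equation}\label{halfdisc}
g_t(\kappa)\leq C\Im\kappa+\frac1{\Im\kappa}\int_{K'}g_t .
\end{equation}
\end{lemma}
\begin{proof}
A smooth nonnegative subharmonic $g$ satisfies $\int\chi^2|\nabla g|^2\leq4\int g^2|\nabla\chi|^2$ for any cutoff $\chi$. So our functions are bounded in $H^1_{\rm loc}(\C)$, and the trace theorem applies. For \eqref{halfdisc}, use the maximum principle in a half disc of fixed radius centered at $\Re\kappa$. The arc has harmonic measure at most $C\Im\kappa$, and on the diameter the harmonic measure is dominated by that of the half plane.
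\end{proof}

The next lemma says that an $H^{1/2}$ function is small if it is small on enough exponentially small sets. Put
\[
\cE_g(h):=\iint_{\xi,\xi'\in K',\ |\xi-\xi'|\leq h}\frac{|g(\xi)-g(\xi')|^2}{|\xi-\xi'|^2}\,d\xi\,d\xi' .
\]

\begin{lemma}\label{poincare}
Let $g\in H^{1/2}(K')$ with $0\leq g\leq C_0$, let $\eps\geq0$, $N\geq1$, and let $n$ be so large that $J_n(\lambda)\subset K'$ for $\lambda\in K$. Let $Z$ be the set of $\lambda\in K$ such that $|J_n(\lambda)\cap\{g\leq\eps\}|<e^{-N}$. Then, with $C=C(C_0,K)$,
\[
\int_Kg\leq C\Bigl(\eps+|Z|+\sqrt{\tfrac Nn\,\cE_g(2/n)}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\bar g(\lambda)$ be the mean of $g$ on $J_n(\lambda)$, and $[g]_\lambda$ its $H^{1/2}$ seminorm there. Inequality \eqref{trudinger} with $q=2N$, restricted to the set $\{g\leq\eps\}$, gives $\bar g(\lambda)\leq\eps+C\sqrt N[g]_\lambda$ for $\lambda\notin Z$. On $Z$ we use $\bar g\leq C_0$. By Fubini's theorem and Jensen's inequality, both $\int_K[g]_\lambda^2\,d\lambda$ and $\int_K|g-\bar g|^2$ are at most $\frac2n\cE_g(2/n)$. The Cauchy-Schwarz inequality concludes.
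\end{proof}

\begin{lemma}\label{rigidity}
Assume that $c$ is uniformly continuous and that, for some $e$ and some $t_j\to\infty$, $\int_Kg^e_{t_j}\to0$ for every $K$. Then, for every $h>0$,
\[
\frac1{t_j}\int_0^{t_j}\sup_{0\leq s\leq h}|c(t+s)-c(t)|\,dt\to0 .
\]
\end{lemma}
\begin{proof}
Write $\kappa=k^2$ with $\Im k\geq0$, and $\bar c_t:=\frac1t\int_0^tc$. Given $\eps>0$, take $\tilde c$ with values in $[c_1,c_2]$, $|\tilde c-c|\leq\eps$ and $|\dot{\tilde c}|\leq C_\eps$. The functions $w_\pm:=\dot\psi\pm ik\tilde c\psi$ satisfy
\[
\dot w_\pm=\pm ik\tilde c\,w_\pm+\bigl(k(\tilde c^2-c^2)\pm i\dot{\tilde c}\bigr)k\psi,\qquad |k\psi|\leq\frac{|w_+|+|w_-|}{2c_1}.
\]
By Gronwall's lemma, the subharmonic function $g^e_t(k^2)-\bar c_t\Im k$ is at most $C\eps\rho+C_\eps+C_\rho/t$ on the arc $|k|=\rho$. On the diameter $[-\rho,\rho]$ it tends to zero in $L^1$ along $t_j$. Seen from $k=i\tau$, the arc has harmonic measure at most $C\tau/\rho$. Letting $j\to\infty$, $\rho\to\infty$ and $\eps\to0$, in this order, we get
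\begin{equation}\label{upper}
\limsup_j\bigl(g^e_{t_j}(-\tau^2)-\tau\bar c_{t_j}\bigr)\leq0\qquad\text{for all }\tau>0 .
\end{equation}

Choose $\tau$ with $c_1\tau|e_1|>|e_2|$, or any $\tau$ if $e_1=0$. Let $\psi$ solve \eqref{hill} with $\kappa=-\tau^2$ and datum $e$. Then $p:=\dot\psi/\psi$ solves $\dot p=\tau^2c^2-p^2$ and starts in $(-c_1\tau,+\infty]$. Hence $c_1\tau/2\leq p\leq2c_2\tau$ for $t\geq t_0$, and for these times
\[
\frac d{dt}\log(\psi\dot\psi)=2\tau c+\frac{(p-\tau c)^2}p .
\]
Since $\log(\psi\dot\psi)\leq2t\,g^e_t(-\tau^2)$, \eqref{upper} gives $\frac1{t_j}\int_{t_0}^{t_j}|p-\tau c|\to0$. As $|\dot p|\leq C|p-\tau c|$, the mean of $|c(t+s)-c(t)|$ over $[0,t_j]$ tends to zero for each $s$. Uniform continuity reduces the supremum to finitely many values of $s$.
\end{proof}

\section{The perturbative determinant and the long time behaviour}\label{sec:det}

In this section we prove Theorem \ref{criterion}. We fix a datum in $\cH^2_-$, on which the constants may depend, and we take $c(t)=A(t)$ in \eqref{hill}. Let $\bmu_t$ be the $2\times2$ matrix spectral measure of the pair $(Du(t),Dv(t))$, and put
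\begin{equation}\label{G}
G(t,\kappa):=\begin{pmatrix}-U/\kappa&Q\\Q&-V\end{pmatrix}=\int\frac{d\bmu_t(\lambda)}{\lambda-\kappa}-\diag(\kappa^{-1},A),\qquad\det G=\frac{\Delta}\kappa .
\end{equation}

\begin{lemma}\label{conj}
One has $G(t,\kappa)=T(t,\kappa)G(0,\kappa)T(t,\kappa)^\top$. In particular $\Delta$ is constant in time.
\end{lemma}
\begin{proof}
Using \eqref{KiPo}, $D^2R_\kappa=1+\kappa R_\kappa$ and $\dot A=-2A^2\ip{Du}{Dv}$, one finds
\[
\dot U=-2\kappa Q,\qquad\dot Q=A^2U-V,\qquad\dot V=2\kappa A^2Q .
\]
This is $\dot G=BG+GB^\top$ with $B=\left(\begin{smallmatrix}0&1\\-\kappa A^2&0\end{smallmatrix}\right)$, while $\dot T=BT$.
\end{proof}

For $\Im\kappa>0$ we have $\Im G\geq0$. The eigenvalues of $G+i\eta$, $\eta>0$, lie in the upper half plane, so their product avoids $[0,\infty)$. Since $\det G\sim1/\kappa$ as $\kappa\to i\infty$, it is not constant, and by Hurwitz's theorem it avoids $[0,\infty)$ too. We can therefore define
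\[
\theta:=\arg(-\det G)\in(-\pi,\pi),\qquad r:=\sqrt{-\det G},\quad\Re r>0 .
\]
Up to a null set, $\cS=\{\lambda>0:\theta(\lambda+i0)\neq0\}$. We drop the $+i0$ from now on. By \eqref{apriori} the mass of $\bmu_t$ is bounded. Kolmogorov's weak type inequality, applied to $G$ and to the Herglotz function $i/r$, gives
\begin{equation}\label{weak}
|\{\lambda\in K':\norm{G(t,\lambda)}>N\}|+|\{\lambda\in K':|r(\lambda)|<1/N\}|\leq C/N
\end{equation}
uniformly in $t$.

\begin{lemma}\label{transfer}
For every $t$ and almost every $\lambda>0$,
\[
\norm{T(t,\lambda)}^2\dist\bigl(\det G(\lambda),(-\infty,0]\bigr)^2\leq9\norm{G(0,\lambda)}^3\norm{G(t,\lambda)} .
\]
\end{lemma}
\begin{proof}
Take real unit vectors $e,e'$ with $T^\top e'=\norm Te$, and let $\left(\begin{smallmatrix}a&b\\b&a'\end{smallmatrix}\right)$ be the matrix of $G_0:=G(0,\lambda)$ in the basis $(e,e^\perp)$. By Lemma \ref{conj}, $\norm T^2|a|\leq\norm{G(t,\lambda)}$. Since $\Im G_0\geq0$, we have $(\Im b)^2\leq|a|\norm{G_0}$. Hence
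\[
|\det G_0+(\Re b)^2|\leq|aa'|+2|b||\Im b|\leq3|a|^{1/2}\norm{G_0}^{3/2}.\qedhere
\]
\end{proof}

To detect pieces of $\cS$ we use large values of $\Delta$ near the real axis. Define the \emph{resonant set}
\begin{equation}\label{resonant}
\cR_n(\delta):=\bigl\{\lambda>0:\ |\Delta(\xi+i\delta)|>\delta^{-1/4}\text{ for some }\xi\in J_{2n}(\lambda)\bigr\}.
\end{equation}

\begin{lemma}\label{band}
Let $n$ be large and $0<\delta\leq n^{-9}$. If $\lambda\in K\cap\cR_n(\delta)$, then
\[
|\cS\cap J_n(\lambda)|\geq|\{\xi\in J_n(\lambda):|\theta(\xi)|\geq\delta\}|\geq\delta .
\]
\end{lemma}
\begin{proof}
If the second inequality fails, then $\int_{J_n(\lambda)}|\theta|\leq2\pi\delta$. The function $\theta$ is the Poisson integral of its boundary values. So, for $\xi\in J_{2n}(\lambda)$ and $\eta>0$, the Cauchy-Riemann equations give
\[
\bigl|\partial_\eta\log|\det G(\xi+i\eta)|\bigr|\leq\frac1\pi\int_\R\frac{|\theta(s)|\,ds}{|s-\xi-i\eta|^2}\leq\frac{2\delta}{\eta^2}+4n .
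\]
Integrating over $\delta\leq\eta\leq1/n$ we get $|\Delta(\xi+i\delta)|\leq C|\det G(\xi+i/n)|\leq Cn^2$. This is less than $\delta^{-1/4}$ for large $n$, so $\lambda\notin\cR_n(\delta)$.
\end{proof}

\begin{proposition}\label{lyap}
If $\cS$ is thick in $I$, then $\int_Kg_t\to0$ as $t\to\infty$ for every $K\subset I$. Moreover, for any $K$, $n$ large, $0<\delta\leq n^{-9}$ and $t\geq1$,
\begin{equation}\label{quant}
\int_Kg_t\leq C\Bigl(|K\setminus\cR_n(\delta)|+\frac{|\log\delta|}t+\sqrt{\frac{|\log\delta|}n}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{subh} the family $g_t$ is relatively compact in $L^2(K')$, and each limit point $\gamma$ as $t\to\infty$ is bounded and belongs to $H^{1/2}(K')$. By Lemma \ref{transfer} and \eqref{weak}, $g_t\to0$ in measure on $\cS\cap K'$, so $\gamma=0$ a.e.\ there. Lemma \ref{poincare} with $\eps=0$ and $N=\beta n$ gives
\[
\int_K\gamma\leq C\bigl|\{\lambda\in K:|\cS\cap J_n(\lambda)|<e^{-\beta n}\}\bigr|+C\sqrt{\beta\,\cE_\gamma(2/n)} .
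\]
As $n\to\infty$ the last term vanishes by dominated convergence. Thickness then gives $\gamma=0$ on $K$.

For \eqref{quant}, let $\lambda\in K\cap\cR_n(\delta)$. By Lemma \ref{band} and \eqref{weak}, there is a subset of $J_n(\lambda)$ of measure at least $\delta/2$ on which $|\theta|\geq\delta$ and $\norm{G(0)},\norm{G(t)},|r|^{-1}\leq\delta^{-2}$. There the distance in Lemma \ref{transfer} is at least $\delta^5/2$, so $g_t\leq C|\log\delta|/t$. Apply Lemmas \ref{subh} and \ref{poincare} with $e^{-N}=\delta/2$.
\end{proof}

We now bound the energy that one mode can keep when the Lyapunov exponent is small.

\begin{lemma}\label{mode}
Let $\eps$ be small, $t\geq\eps^{-4}$ and $\int_{K'}g_t\leq\eps^2$. Then, for every $\nu\in K$,
\[
\frac1t\int_0^t\bigl(\norm{\Pi_\nu Du}^2+\norm{\Pi_\nu v}^2\bigr)ds\leq C\eps\bigl(1+|\Delta(\nu+i\eps)|^{1/2}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\kappa_0:=\nu+i\eps$ and $|\kappa-\kappa_0|\leq\eps/2$. Then $\norm G\leq C/\eps$ and $\Im G_{11}\geq\Im(-1/\kappa)\geq\eps/C$. Hence
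\[
p(s,\kappa):=\frac{G_{12}(s,\kappa)+r(\kappa)}{G_{11}(s,\kappa)}
\]
is holomorphic in $\kappa$ and $|p|\leq C\eps^{-2}$. From $\dot G_{11}=2G_{12}$, $\dot G_{12}=G_{22}-\kappa A^2G_{11}$ and $r^2=G_{12}^2-G_{11}G_{22}$ we get
\begin{equation}\label{riccati}
\dot p+p^2+\kappa A^2=0 .
\end{equation}
So $\exp\int_0^sp$ solves \eqref{hill}. Put $w(\kappa):=\frac1t\int_0^tp\,ds$. Since $\norm{T^{-1}}=\norm T$, \eqref{halfdisc} yields
\[
|\Re w(\kappa)|\leq g_t(\kappa)+C|\log\eps|/t\leq C\eps .
\]
As $w$ is holomorphic in a disc of radius $\eps/2$, it follows that $|w'(\kappa_0)|\leq C$.

Differentiating \eqref{riccati} in $\kappa$ we find
\[
\frac d{ds}\bigl(G_{11}\partial_\kappa p\bigr)=-2r\,\partial_\kappa p-A^2G_{11},
\]
and $|G_{11}\partial_\kappa p|\leq C\eps^{-4}$ at $\kappa_0$. Averaging in time,
\[
\Bigl|\frac1t\int_0^tA^2G_{11}(s,\kappa_0)\,ds\Bigr|\leq C(1+|r(\kappa_0)|).
\]
Since $\Im G_{11}(s,\kappa_0)\geq\norm{\Pi_\nu Du(s)}^2/\eps$, this is the estimate for $Du$. The one for $v$ follows by averaging $\frac d{ds}\ip{\Pi_\nu u}{\Pi_\nu v}=\norm{\Pi_\nu v}^2-A^2\norm{\Pi_\nu Du}^2$.
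\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(a)]
Let $\nu$ be an eigenvalue as in the statement. As $\eps\to0$, $\eps^2|\det G(0,\nu+i\eps)|\to\det\bmu_0(\{\nu\})=0$. The claim follows from Proposition \ref{lyap} and Lemma \ref{mode}, letting first $t\to\infty$ and then $\eps\to0$.

Let $\phi$ be in the continuous subspace. By density we may assume $\phi=\Pi_K\phi$. Split $K$ into finitely many consecutive intervals, so that the corresponding components of $\phi$ satisfy $\norm{\phi_i}^2\leq\eps$, and put $f_i:=\ip{\phi_i}{Du}$. If $|i-j|\geq2$, the vector $\Phi:=(D^2\otimes1-1\otimes D^2)^{-1}(\phi_i\otimes\phi_j)\in\cL\otimes\cL$ is well defined, and
\[
\frac d{dt}\ip\Phi{Dv\otimes Du-Du\otimes Dv}=-A^2f_if_j .
\]
So $A^2f_if_j$ has zero time average. Therefore
\[
\limsup_{t\to\infty}\frac1t\int_0^tA^2\ip\phi{Du}^2\leq3\sup_t\sum_if_i^2\leq3\eps\sup_t\norm{Du}^2 .
\]
This proves the claim for $Du$. Applied to $D^{-1}\phi$, it shows that $f:=\ip\phi u\to0$ in density. Since $f,\dot f,\ddot f$ are bounded, an integration by parts gives the same for $\dot f=\ip\phi v$.
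\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(b)]
By Proposition \ref{lyap} and Lemma \ref{rigidity}, there is a set of times of density one along which $A(t+\cdot)-A(t)\to0$ locally uniformly on $\R$. Let $t_j\to\infty$ in this set. Passing to a subsequence, $A(t_j)\to c_*$ and $G(t_j,\kappa)\to G_*(\kappa)$ for all $\kappa<0$. By Lemma \ref{conj}, $e^{sB}G_*e^{sB^\top}$ is bounded for $s\in\R$, where $B=\left(\begin{smallmatrix}0&1\\-\kappa c_*^2&0\end{smallmatrix}\right)$. This flow on symmetric matrices has exponents $0$ and $\pm2c_*\sqrt{-\kappa}$, so $G_*$ is a fixed point. That is,
\[
Q_*=0,\qquad V_*=c_*^2U_*,\qquad\Delta=c_*^2U_*^2 .
\]

For $\kappa<0$ and all times, $U\geq1$ and $V=-2H-\kappa\ip v{R_\kappa v}\geq-2H$. Thus $1\leq U\leq\Delta/(-2H)$. Computing $\Delta$ at $t=0$ and using the injectivity of $D$, we see that $\Delta(\kappa)\to-2H$ as $\kappa\uparrow0$. So $U_*(0-)=1$, which gives $c_*=c_\infty$, $U_*=\sqrt\Delta/c_\infty$ and $V_*=c_\infty^2U_*$. These limits do not depend on the sequence. They determine the limits of the Stieltjes transforms of the two spectral measures, which are tight by \eqref{apriori}. This proves the convergence and \eqref{stieltjes}, and also $\sigma_\infty(\{0\})=0$.

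Let the spectrum be pure point and simple. Put $\rho:=\operatorname{tr}\bmu_0+\sigma_\infty$, with singular part $\rho_s$, and write $\mathcal C$ for the Stieltjes transform. Poltoratskii's theorem \cite{Pol} states that, for $f\in L^1(\rho)$, the ratio $\mathcal C(f\rho)/\mathcal C\rho$ at $\lambda+i\eps$ tends to $f(\lambda)$ for $\rho_s$-a.e.\ $\lambda$. Also $|\mathcal C\rho|\to\infty$ for $\rho_s$-a.e.\ $\lambda$. By analytic continuation of \eqref{stieltjes},
\[
c_\infty^2\kappa\,(\mathcal C\sigma_\infty-\kappa^{-1})^2=\det G(0,\kappa).
\]
Dividing by $(\mathcal C\rho)^2$ we get $c_\infty^2\lambda(d\sigma_\infty/d\rho)^2=\det(d\bmu_0/d\rho)$, $\rho_s$-a.e.\ on $(0,\infty)$. The right hand side vanishes, because $\bmu_0$ is a sum of atoms of rank one. So $\sigma_\infty$ is absolutely continuous. Since $\Delta(\lambda+i0)$ is real a.e., Stieltjes inversion gives \eqref{limit}.
\end{proof}

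\section{On the thickness of the stability set}\label{sec:thick}

\subsection{Generic data}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $I$ be the interior of the spectrum, $I_n:=I\cap(0,n]\cap\frac1n\Z$ and $\delta:=e^{-n}$. The set $\mathcal O_n$ of data such that $|\Delta(\xi+i\delta)|>\delta^{-1/4}$ for all $\xi\in I_n$ is open.

Take any $(u_0,v_0)\in\cH^2_-$. For $\xi\in I_n$ the spectral subspace of $[\xi-\delta,\xi+\delta]$ has infinite dimension. Choose in it orthonormal vectors $\phi_\xi,\phi'_\xi$, orthogonal to $Du_0$ and $Dv_0$, and define a new datum by
\[
Du=Du_0+n^{-4}\sum_{\xi\in I_n}\phi_\xi,\qquad Dv=Dv_0+n^{-4}\sum_{\xi\in I_n}\phi'_\xi .
\]
It converges to $(u_0,v_0)$ in $\cH^2$ as $n\to\infty$. For this datum $\bmu_0([\xi-\delta,\xi+\delta])\geq n^{-8}$ as a matrix, so both eigenvalues of $G(0,\xi+i\delta)$ have imaginary part at least $n^{-8}/(2\delta)$. Hence it lies in $\mathcal O_n$ for large $n$. By Baire's theorem, the data belonging to infinitely many $\mathcal O_n$ form a dense $G_\delta$.

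For such a datum, each $K\subset I$ is contained in $\cR_n(e^{-n})$ for infinitely many $n$. By Lemma \ref{band}, $\cS$ is thick in $I$. If the spectrum is $[0,b]$, then $G(0,\lambda)$ is negative definite for $\lambda>b$, so that
\begin{equation}\label{above}
(b,\infty)\subset\cS .
\end{equation}
In both cases $\cS$ is thick in $(0,\infty)$. If the eigenvalues are simple, weak convergence follows from Theorem \ref{criterion}(a). If the orbit were relatively compact, the convergence would be strong and $H=-\frac12$, which holds only for the zero datum.
\end{proof}

\subsection{Finitely supported data in a random medium}

Let $D^2$ be as in \eqref{anderson}, assume (H1), (H2), and fix $(f_1,f_2):=(u_0,v_0)\neq0$ supported in a cube $X$. The definitions \eqref{Delta}, \eqref{G}, \eqref{resonant} make sense for either sign of $H$. In this subsection $G$ is taken at $t=0$ and all constants are deterministic. We use the facts (A1)--(A5) of Appendix \ref{app:anderson}. We denote by $\phi_j,\nu_j$ the normalized eigenfunctions and the eigenvalues, and by $\mu_y$ the spectral measure of $\delta_y$.

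We first show that the potential at a distant site $y$ affects $\Delta$ by an amount which is not smaller than exponential in $|y|$.

\begin{lemma}\label{coupling}
For $y\notin X$ one has
\begin{equation}\label{rankone}
\det G=F^0_y+\kappa F_y\ip{\delta_y}{R_\kappa\delta_y},
\end{equation}
where $F^0_y(\kappa)$ and $F_y(\kappa)$ do not depend on $\omega_y$. For $\kappa=\xi+i\delta$, with $\xi\in K'$ and $0<\delta\leq1$,
\begin{equation}\label{Fupper}
\E\bigl(|F^0_y|^{1/6}+|F_y|^{1/6}\bigr)\leq C .
\end{equation}
If $y$ is not adjacent to $X$, then also
\begin{equation}\label{Flower}
\int_{K'}\E\log^+\frac1{|F_y(\xi+i\delta)|}\,d\xi\leq C(1+|y|).
\end{equation}
\end{lemma}
\begin{proof}
For $\Lambda\supset X$ let $R^\Lambda:=(D^2_\Lambda-\kappa)^{-1}$, where $D^2_\Lambda$ is the compression to $\ell^2(\Lambda)$, and put
\[
G^\Lambda:=\bigl(\kappa\ip{f_i}{R^\Lambda f_j}+\ip{f_i}{f_j}\bigr)_{ij}-\diag(\kappa^{-1},A).
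\]
Here $A=A(0)\le1$ depends only on $\omega|_X$, and $G^{\Z^d}=G$. Let $y^c:=\Z^d\setminus\{y\}$, let $\chi_y$ be the indicator of the neighbors of $y$, and let $h_i:=\ip{f_i}{R^{y^c}\chi_y}$. The Schur complement formula gives $G=G^{y^c}+\kappa\ip{\delta_y}{R_\kappa\delta_y}hh^\top$. So \eqref{rankone} holds with
\[
F^0_y=\det G^{y^c},\qquad F_y=h^\top\adj(G^{y^c})\,h .
\]
These are polynomials of degree at most three, with bounded coefficients, in a bounded number of entries of $R^{y^c}$. Thus \eqref{Fupper} follows from (A3).

\emph{Step 1: reduction to a polynomial.} Let $y,x_1,\dots,x_l,x_*$ be a shortest path from $y$ to $X$, and $\Gamma:=\{x_1,\dots,x_l\}$. The only edge between $\Gamma$ and $X$ joins $x_l$ to $x_*$. Let $\Gamma'$ be the set of sites outside $X\cup\Gamma\cup\{y\}$ and adjacent to it, and let $Y:=X\cup\Gamma\cup\Gamma'$. Then $|Y|\leq C(1+|y|)$. The $Y\times Y$ block of $R^{y^c}$ has the form $(\diag\omega|_Y-\Theta)^{-1}$, with $\Theta$ independent of $\omega|_Y$. Put $P:=\det(\diag\omega|_Y-\Theta)$. By Cramer's rule, $P^3F_y$ is a polynomial in $(\omega_x)_{x\in\Gamma\cup\Gamma'}$, of degree at most three in each variable.

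Removing the sites of $Y$ one at a time, we can write $P$ as a product of $|Y|$ factors of the form $\omega_x+2d-\kappa-\ip{\chi_x}{(D^2_\Lambda-\kappa)^{-1}\chi_x}$. So (A3) gives
\begin{equation}\label{Pbound}
\E\log^+|P|\leq C|Y| .
\end{equation}

\emph{Step 2: one coefficient of this polynomial.} Write $P_\Lambda:=\det(D^2_\Lambda-\kappa)$ for finite $\Lambda$, and
\[
h^*_i:=\ip{f_i}{R^X\delta_{x_*}},\qquad F_*:=h^{*\top}\adj(G^X)\,h^* .
\]
Letting $\omega_x\to\infty$ for $x\in\Gamma'$ isolates $X\cup\Gamma$. In this limit
\[
\frac P{\prod_{\Gamma'}\omega_x}\to P_{X\cup\Gamma},\qquad h\to R^{X\cup\Gamma}(x_l,x_1)\,h^*=\frac{P_X}{P_{X\cup\Gamma}}h^*,\qquad G^{y^c}\to G^{X\cup\Gamma}.
\]
The matrix $G^{X\cup\Gamma}-G^X$ is a multiple of $h^*h^{*\top}$, and $\adj(h^*h^{*\top})h^*=0$. Hence the coefficient of $\prod_{\Gamma'}\omega_x^3$ in $P^3F_y$ is $P_{X\cup\Gamma}P_X^2F_*$. It follows that the coefficient of $\prod_{\Gamma'}\omega_x^3\prod_\Gamma\omega_x$ is $P_X^3F_*$. By Lemma \ref{mahler},
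\begin{equation}\label{coef}
\E\log|P^3F_y|\geq\E\log|P_X^3F_*|-C|Y| .
\end{equation}

\emph{Step 3: this coefficient is not zero.} First, $P_Xh^*$ is a nonzero polynomial in $(\kappa,\omega|_X)$. Indeed, if $f_i\neq0$, take a shortest path in $X$ from $x_*$ to $\supp f_i$, ending at $x$. In $P_Xh^*_i$, the coefficient of the product of the variables $\omega_{x'}$ off this path is $f_i(x)$.

Fix $\omega|_X$ for which $h^*$ is a nonzero rational function of $\kappa$. We have
\[
G^X_{22}F_*=(G^X_{22}h^*_1-G^X_{12}h^*_2)^2+(h^*_2)^2\det G^X .
\]
At infinity $G^X_{22}\to-A$ and $\det G^X\sim1/\kappa$, so $-\det G^X$ is not the square of a rational function. Thus $F_*\equiv0$ would force $h^*_2\equiv0$ and then $h^*_1\equiv0$.

So $\kappa A^{-1}P_X^3F_*$ is a nonzero polynomial in $(\kappa,\omega|_X)$, and there are finitely many choices of $x_*$. Put $\kappa=\xi+i\delta$; the leading coefficient in $\xi$ does not depend on $\delta$. Lemma \ref{mahler}, with $\xi$ uniformly distributed on $K'$, gives $\int_{K'}\E\log|P_X^3F_*|\,d\xi\geq-C$. Together with \eqref{coef}, \eqref{Pbound} and \eqref{Fupper}, this proves \eqref{Flower}.
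\end{proof}

We now estimate the resonant set. Define
\begin{align*}
\ta(\delta)&:=\E\sum_j\phi_j(0)^2\,\mathbf 1\bigl\{\phi_j(0)^2<\sqrt\delta\bigr\},\\
\tb(\ell,n)&:=\E\sum_j\phi_j(0)^2\,\mathbf 1\Bigl\{\norm{\phi_j}_{\ell^2(|x|\geq\ell)}>\frac\ell{80dn}\Bigr\}.
\end{align*}

\begin{proposition}\label{key}
Let $K'$ lie in the interior of the almost sure spectrum $\Sigma$. For $n$ large, $\delta$ small, and all integers $k\geq1$ and $\ell\in[n^{1/d},n]$,
\begin{equation}\label{keyest}
\E|K\setminus\cR_n(\delta)|\leq C\Bigl(e^{-k/C}+\frac{k^2\ell}{|\log\delta|}+k\,\ta(\delta)+\tb(\ell,n)\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Put $s:=\ell^d/n\geq1$ and $\eta:=\ell/(80dn)$.

\emph{Step 1: approximate eigenfunctions in a cube.} Let $\Lambda=\{|x-x_0|\leq4\ell\}$ and $\lambda\in K$. Let $\cN_\Lambda(\lambda)$ be the number of nonnegative eigenvalues of the quadratic form
\[
\mathfrak q(\phi):=\norm\phi^2-16n^2\norm{(D^2-\lambda)\phi}^2,\qquad\phi\in\ell^2(\Lambda).
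\]
It depends only on $\omega|_\Lambda$. The spectral measure of a unit vector with $\mathfrak q\geq0$ gives mass at least $3/4$ to $J_{2n}(\lambda)$. Hence
\begin{equation}\label{trace}
\sum_{y\in\Lambda}\mu_y(J_{2n}(\lambda))\geq\tfrac34\cN_\Lambda(\lambda).
\end{equation}
Also, $\cN_\Lambda(\lambda)$ is at most the number of eigenvalues of $D^2_\Lambda$ in $J_{4n}(\lambda)$. So $\E\cN_\Lambda^2\leq Cs^2$ by (A4).

Call $\phi_j$ good if $\nu_j\in J_{8n}(\lambda)$ and $\norm{\phi_j}_{\ell^2(|x-x_0|\geq2\ell)}\leq\eta$. Let $0\leq\chi\leq1$ be supported in $\Lambda$, equal to $1$ for $|x-x_0|\leq3\ell$, and with Lipschitz constant $1/\ell$. For a good $\phi_j$,
\[
\norm{(D^2-\lambda)\chi\phi_j}\leq\frac1{8n}+\frac{2d\eta}\ell=\frac3{20n},\qquad\text{so that}\quad\mathfrak q(\chi\phi_j)\geq\frac12 .
\]
Both $\mathfrak q$ and the positive operator $\sum_{\rm good}\chi\phi_j\otimes\chi\phi_j$ are bounded above by the identity. Therefore
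\[
\cN_\Lambda(\lambda)\geq\sum_{\rm good}\mathfrak q(\chi\phi_j)\geq\frac12\sum_{|y-x_0|\leq\ell}\ \sum_{\rm good}\phi_j(y)^2 .
\]
By (A5) and translation invariance, the inner sum has expectation at least $(Cn)^{-1}-\rho(J_{8n}(\lambda))$, where $\rho$ is a deterministic measure of total mass $\tb(\ell,n)$. So $\E\cN_\Lambda(\lambda)\geq s/C$, except for $\lambda$ in a set of measure at most $C\tb(\ell,n)$ which does not depend on $x_0$. For the other $\lambda$, the Paley-Zygmund inequality gives
\[
\mathbb P\bigl(\cN_\Lambda(\lambda)\geq s/C\bigr)\geq1/C .
\]
Fix $k$ disjoint cubes of this size, at distance at least two from $X$ and contained in $\{|y|\leq Ck\ell\}$. Let $\Omega$ be their union. By independence and \eqref{trace},
\begin{equation}\label{success}
\sum_{y\in\Omega}\mu_y(J_{2n}(\lambda))\geq s/C
\end{equation}
for all $\lambda\in K$ outside a random set of expected measure at most $C(e^{-k/C}+\tb(\ell,n))$.

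\emph{Step 2: most eigenvalues are resonant.} For $y\in\Omega$, let $B_y$ be the set of $\xi\in K'$ for which at least one of the inequalities
\[
|F_y(\xi+i\delta)|<\delta^{1/8},\qquad|F^0_y(\xi+i\delta)|>\delta^{-1/8},\qquad\mu_y(\{\xi\})<\delta^{1/2}
\]
holds. The first two conditions do not involve $\omega_y$. By (A2), Lemma \ref{coupling} and Markov's inequality,
\[
\E\mu_y(B_y)\leq\frac{Ck\ell}{|\log\delta|}+\ta(\delta).
\]
If $\xi\in K'\setminus B_y$, then $|\ip{\delta_y}{R_{\xi+i\delta}\delta_y}|\geq\delta^{-1/2}$, and \eqref{rankone} gives $|\Delta(\xi+i\delta)|\geq\delta^{-3/8}/C>\delta^{-1/4}$. Thus, if $\lambda\in K\setminus\cR_n(\delta)$, then $J_{2n}(\lambda)\subset B_y$ for all $y\in\Omega$. On the other hand,
\[
\int_K\sum_{y\in\Omega}\mu_y(B_y\cap J_{2n}(\lambda))\,d\lambda\leq\frac1n\sum_{y\in\Omega}\mu_y(B_y).
\]
So the set of $\lambda\in K\setminus\cR_n(\delta)$ satisfying \eqref{success} has measure at most $C\ell^{-d}\sum_{y\in\Omega}\mu_y(B_y)$. Since $|\Omega|\leq Ck\ell^d$, taking expectations gives \eqref{keyest}.
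\end{proof}

\section{Proof of the delocalization results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Apply Proposition \ref{key} with $\ell=n$ and $\delta=e^{-\beta n}$. By dominated convergence, $\ta$ and $\tb$ tend to zero as $n\to\infty$. Fatou's lemma gives
\[
\E\,\inf_{\beta\in\N}\liminf_{n\to\infty}|K\setminus\cR_n(e^{-\beta n})|\leq C\inf_{k,\beta}\bigl(e^{-k/C}+k^2/\beta\bigr)=0 .
\]
By Lemma \ref{band}, almost surely on $\{H<0\}$ the set $\cS$ is thick in the interior of $\Sigma$. Almost surely the eigenvalues are simple and the endpoints of $\Sigma$ are not eigenvalues. So Theorem \ref{criterion}(a) gives $(Du,v)\rightharpoonup0$ in density. Since $\omega_xu_x^2\leq\norm{Du}^2$, $u_x$ is a bounded linear functional of $Du$, and (i) follows.

If $0\in\supp\varrho$, then $\Sigma$ starts at zero. By \eqref{above}, $\cS$ is thick in $(0,\infty)$, and Theorem \ref{criterion}(b) applies. Finally $\norm v^2=A+2H$, and $c_\infty<1$ for a nonzero datum.
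\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Since the spectrum is simple, (H3) reads
\[
\E\sum_j|\phi_j(0)||\phi_j(x)|\leq Ce^{-|x|/C}.
\]
Summing over $x$ and using $\norm{\cdot}_{\ell^2}\leq\norm{\cdot}_{\ell^1}$, we get
\[
\E\sum_j|\phi_j(0)|\leq C,\qquad\ta(\delta)\leq C\delta^{1/4},\qquad\tb(\ell,n)\leq Cne^{-\ell/C}.
\]
Let $K'$ lie in the interior of $\Sigma$. As $d\geq2$, we may take $\ell=\lceil\sqrt n\,\rceil$, $\delta=\exp(-n^{3/4})$ and $k=\lceil\log^2n\rceil$ in Proposition \ref{key}, applied to $K'$. This gives $\E|K'\setminus\cR_n(\delta)|\leq Cn^{-1/5}$. By the Borel-Cantelli lemma, almost surely $|K'\setminus\cR_n(\delta)|\leq n^{-1/8}$ for all large dyadic $n$. Using \eqref{quant} with $n\leq t<2n$, we obtain
\[
\int_{K'}g_t\leq C_\omega t^{-1/8}.
\]
So Lemma \ref{mode} applies when $\eps$ is a small dyadic number and $\eps^{-17}\leq t\leq(\eps/2)^{-17}$.

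Let $B^\eps:=\{\xi\in K:|\Delta(\xi+i\eps)|>\eps^{-3/2}\}$. For $y\notin X$, \eqref{rankone} shows that $|F^0_y|+|F_y|\geq\eps^{-1/2}/C$ on $B^\eps+i\eps$. By (A2) and \eqref{Fupper}, $\E\mu_y(B^\eps)\leq C\eps^{1/12}$. If $\nu_j\in K\setminus B^\eps$, Lemma \ref{mode} gives $\frac1t\int_0^t\ip{\phi_j}v^2\leq C_\omega\eps^{1/4}$. We use Minkowski's inequality for these modes and the Cauchy-Schwarz inequality for the others:
\[
\Bigl(\frac1t\int_0^t(\Pi_Kv)_y^2\,ds\Bigr)^{1/2}\leq C_\omega Z_y^\eps,\qquad Z^\eps_y:=\eps^{1/8}\sum_j|\phi_j(y)|+\mu_y(B^\eps)^{1/2}.
\]
We have $\E Z^\eps_y\leq C\eps^{1/24}$. Hence the sum of the $Z^\eps_y$ over $y\notin X$, $|y|\leq\eps^{-1/(25d)}$, has expectation at most $C\eps^{1/600}$, and it tends to zero almost surely along dyadic $\eps$. For small $\eps$ we have $t^\alpha\leq\eps^{-1/(25d)}$. The finitely many sites of $X$ are covered by the weak convergence of $v$. Thus
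\[
\frac1t\int_0^t\sum_{|y|\leq t^\alpha}(\Pi_Kv)_y^2\,ds\to0 .
\]
By (ii), the time average of $\norm{v-\Pi_Kv}^2$ tends to $c_\infty^2\sigma_\infty(\Sigma\setminus K)$. This is arbitrarily small when $K$ exhausts the interior of $\Sigma$, because $\sigma_\infty$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anylaw}]
\emph{Global existence.} Equation \eqref{kirchhoff} is locally well posed in $\cH^2$ \cite{AP}. Conservation of energy bounds $\norm{Du}+\norm v$, so $c(t):=m(\norm{Du}^2)^{1/2}$ stays in an interval $[c_1,c_2]$. We have $u(t)=\psi(t,D^2)f$, where $\psi$ solves \eqref{hill} with datum $(a,b)$. By (H1) and the Borel-Cantelli lemma, $\omega_x\leq C_\omega(1+|x|)$. Hence $\norm{D^{2k}f}\leq(C_\omega k)^k$ for $k\geq1$, and $f\in\Dom(e^{\tau D})$ for every $\tau$. On bounded time intervals $\norm{T(t,\lambda)}\leq Ce^{C\sqrt\lambda}$, so the $\cH^2$ norm stays finite and the solution is global.

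\emph{The spectral measure $\mu_f$ of $f$.} Apply Proposition \ref{key} to the datum $(0,f)$, with $\ell=\lceil\eps n\rceil$ and $\delta=e^{-\beta n}$. This choice is allowed for large $n$ because $d\geq2$. Letting $n\to\infty$, $\eps\to0$ and $k\to\infty$, in this order, we get $\E|K\setminus\cR_n(e^{-\beta n})|\to0$ for \emph{every} $\beta>0$.

For this datum $\Delta=1-\norm f^2-\kappa\ip f{R_\kappa f}$. If $\lambda\in K$ and $\mu_f(J_n(\lambda))<\delta$, then $|\Delta(\xi+i\delta)|\leq Cn$ for $\xi\in J_{2n}(\lambda)$, so $\lambda\notin\cR_n(\delta)$ for large $n$. We can thus choose deterministic $n_j\geq j^2$ such that, almost surely,
\[
|Z_j|\to0,\qquad Z_j:=\bigl\{\lambda\in[1/j,j]:\ \mu_f(J_{n_j}(\lambda))<e^{-n_j/j^2}\bigr\}.
\]
The rest of the proof is deterministic.

\emph{The Lyapunov exponent.} Let $e$ be the unit vector along $(a,b)$, and $t_j:=n_j/j\geq j$. The energy bound gives $\int_{K'}|T(t,\xi)e|^2d\mu_f(\xi)\leq C$. So, for large $j$ and $\lambda\in K\setminus Z_j$, there is $\xi\in J_{n_j}(\lambda)$ with $|T(t_j,\xi)e|^2\leq Ce^{t_j/j}$. By Cauchy's estimate, $\norm{\partial_\kappa T(t_j,\cdot)}\leq e^{Ct_j}$ on $K'$. Hence $g^e_{t_j}\leq C/j$ on a subinterval of $J_{n_j}(\lambda)$ of length $e^{-N_j}$, where $N_j:=Ct_j+\log n_j$. Since $N_j/n_j\to0$, Lemmas \ref{subh} and \ref{poincare} give $\int_Kg^e_{t_j}\to0$ for every $K$.

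\emph{Conclusion.} Suppose that \eqref{escape} fails. Since $\sum_xE_x=\norm{Du}^2+\norm v^2$, the set $\{(Du,v)(t):t\geq0\}$ is then relatively compact in $\cL\times\cL$. Its high frequency part is uniformly small and its low frequency part is Lipschitz in time, so $c$ is uniformly continuous. By Lemma \ref{rigidity} there are times $\tau_j$ such that $c(\tau_j+\cdot)$ tends to a constant $c_*$, locally uniformly on $[0,\infty)$. We may assume that $z:=c_*Du+iv$ converges to some $z_*$ along $\tau_j$. Then $z(\tau_j+s)\to e^{-ic_*sD}z_*$ for every $s\geq0$: this is clear on bounded spectral subspaces, and compactness does the rest. Therefore
\[
2c_*^2\lim_j\norm{Du(\tau_j+s)}^2=\norm{z_*}^2+\Re\sum_le^{-2ic_*s\sqrt{\nu_l}}\ip{\phi_l}{z_*}^2 .
\]
The left hand side does not depend on $s$, because $m$ is injective. The $\nu_l$ are positive and distinct, so all $\ip{\phi_l}{z_*}$ vanish. Thus $z_*=0$, which contradicts the conservation of energy.
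\end{proof}

\appendix

\section{Known results on the Anderson model}\label{app:anderson}

Assume (H1). Where no other reference is given, the following facts can be found in \cite{AW}.
\begin{itemize}
\item[(A1)] Almost surely the spectrum of $D^2$ is $\Sigma=[0,4d]+\supp\varrho$. Under (H2), its eigenvalues are almost surely simple \cite{Sim}.
\item[(A2)] (Spectral averaging.) If $B$ is a random Borel set which does not depend on $\omega_y$, then $\E\mu_y(B)\leq\norm\varrho_\infty\E|B|$. In particular, a given number is almost surely not an eigenvalue.
\item[(A3)] (Fractional moments \cite{AM}.) $\E|\ip{\delta_x}{(D^2_\Lambda-\kappa)^{-1}\delta_{x'}}|^{1/2}\leq C$, uniformly in $\Lambda\subset\Z^d$, $x,x'\in\Lambda$ and $\kappa\notin\R$.
\item[(A4)] (Wegner and Minami estimates \cite{Min}.) The number $N$ of eigenvalues of $D^2_\Lambda$ in an interval $J$ satisfies $\E N^2\leq C(|J||\Lambda|+|J|^2|\Lambda|^2)$.
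\item[(A5)] (Lower bound on the density of states \cite[Theorem 1]{HM}.) If $K'$ is a compact interval in the interior of $\Sigma$, then $\E\mu_0(J)\geq|J|/C$ for all intervals $J\subset K'$.
\end{itemize}

\section{Two inequalities}

Let $g\in H^{1/2}(J)$ have mean $\bar g$ on the interval $J$, and put $[g]^2:=\iint_{J\times J}\frac{|g(\xi)-g(\xi')|^2}{|\xi-\xi'|^2}$. Trudinger's inequality reads
\begin{equation}\label{trudinger}
\Bigl(\frac1{|J|}\int_J|g-\bar g|^q\Bigr)^{1/q}\leq C\sqrt q\,[g],\qquad q\geq2,
\end{equation}
with an absolute constant. To check it, rescale to $J=[0,\pi]$ and expand $g$ in cosines, so that $[g]^2$ is comparable to $\sum k|a_k|^2$. Then apply the Hausdorff-Young and H\"older inequalities, using $\sum_{k\geq1}k^{-q/(q-2)}\leq q/2$ for $q>2$.

The second inequality is a variant of Mahler's bound on the coefficients of a polynomial.

\begin{lemma}\label{mahler}
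Let $w_1,\dots,w_k$ be independent real random variables with densities bounded by $C_0$ and $\E\log(1+|w_i|)\leq C_0$. Let $P$ be a complex polynomial of degree at most $q$ in each variable, and let $a$ be any of its coefficients. Then
\[
\E\log|P(w_1,\dots,w_k)|\geq\log|a|-Ckq,\qquad C=C(C_0).
\]
\end{lemma}
\begin{proof}
For $\zeta\in\C$ we have $1+|\zeta|\leq|w-\zeta|\,(1+|w-\zeta|^{-1})(1+|w|)$. Hence $\E\log|w_i-\zeta|\geq\log(1+|\zeta|)-C$. Every coefficient of $a_0\prod_j(w-\zeta_j)$ is at most $|a_0|\prod_j(1+|\zeta_j|)$ in modulus, which proves the case $k=1$. The general case follows by integrating one variable at a time.
\end{proof}

\begin{thebibliography}{BHMP26b}

\bibitem[Aiz94]{Aiz} M.~Aizenman. Localization at weak disorder: some elementary bounds. {\em Rev. Math. Phys.}, 6:1163--1182, 1994.

\bibitem[AM93]{AM} M.~Aizenman and S.~Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. {\em Comm. Math. Phys.}, 157:245--278, 1993.

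\bibitem[AP96]{AP} A.~Arosio and S.~Panizzi. On the well-posedness of the Kirchhoff string. {\em Trans. Amer. Math. Soc.}, 348:305--330, 1996.

\bibitem[AW15]{AW} M.~Aizenman and S.~Warzel. {\em Random Operators}. Graduate Studies in Mathematics 168, AMS, 2015.

\bibitem[BCLN20]{BCLN} D.~Barbier, L.~F. Cugliandolo, G.~S. Lozano, and N.~Nessi. (Non equilibrium) thermodynamics of integrable models: the generalized Gibbs ensemble description of the classical Neumann model. {\em arXiv:2007.14364}, 2020.

\bibitem[BD23]{BD} R.~Bessonov and S.~Denisov. Szeg\H{o} condition, scattering, and vibration properties of Krein strings. {\em Invent. Math.}, 234, 2023.

\bibitem[BHMP26a]{BHMPa} D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi. On the integrability of the Kirchhoff-Pohozaev equation on tori and the classification of its solutions. {\em arXiv:2609.01891}, 2026.

\bibitem[BHMP26b]{BHMPb} D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi. Lax pair for the Kirchhoff-Pohozaev equation. {\em arXiv:2610.34522}, 2026.

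\bibitem[BM26]{BM} C.~Boiti and R.~Manfrin. A Kirchhoff equation with infinite conservation laws. {\em Nonlinear Analysis}, 273:114219, 2026.

\bibitem[BW08]{BW} J.~Bourgain and W.-M. Wang. Quasi-periodic solutions of nonlinear random Schr\"odinger equations. {\em J. Eur. Math. Soc.}, 10:1--45, 2008.

\bibitem[CKM87]{CKM} R.~Carmona, A.~Klein, and F.~Martinelli. Anderson localization for Bernoulli and other singular potentials. {\em Comm. Math. Phys.}, 108:41--66, 1987.

\bibitem[CKV26]{CKV} L.~Campos, R.~Killip, and M.~Vi\c san. Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation. {\em arXiv:2608.25047}, 2026.

\bibitem[CSZ20]{CSZ} H.~Cong, Y.~Shi, and Z.~Zhang. Long-time Anderson localization for the nonlinear Schr\"odinger equation revisited. {\em arXiv:2006.04332}, 2020.

\bibitem[FKS12]{FKS} S.~Fishman, Y.~Krivolapov, and A.~Soffer. The nonlinear Schr\"odinger equation with a random potential: results and puzzles. {\em Nonlinearity}, 25:R53--R72, 2012.

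\bibitem[FSW86]{FSW} J.~Fr\"ohlich, T.~Spencer, and C.~E. Wayne. Localization in disordered, nonlinear dynamical systems. {\em J. Stat. Phys.}, 42:247--274, 1986.

\bibitem[HM08]{HM} P.~D. Hislop and P.~M\"uller. A lower bound for the density of states of the lattice Anderson model. {\em Proc. Amer. Math. Soc.}, 136:2887--2893, 2008.

\bibitem[JM82]{JM} R.~Johnson and J.~Moser. The rotation number for almost periodic potentials. {\em Comm. Math. Phys.}, 84:403--438, 1982.

\bibitem[Kot84]{Kot} S.~Kotani. Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators. In {\em Stochastic Analysis}, pages 225--247. North-Holland, 1984.

\bibitem[LS99]{LS} Y.~Last and B.~Simon. Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators. {\em Invent. Math.}, 135:329--367, 1999.

\bibitem[Min96]{Min} N.~Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. {\em Comm. Math. Phys.}, 177:709--725, 1996.

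\bibitem[Mos80]{Mos} J.~Moser. Geometry of quadrics and spectral theory. In {\em The Chern Symposium 1979}, pages 147--188. Springer, 1980.

\bibitem[Ope26]{OAI} OpenAI. Pure-point spectrum for the two-dimensional Anderson model at every positive disorder. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Poh85]{Poh} S.~I. Poho\v zaev. A quasilinear hyperbolic Kirchhoff equation. {\em Differentsial'nye Uravneniya}, 21:101--108, 1985.

\bibitem[Pol94]{Pol} A.~G. Poltoratskii. Boundary behavior of pseudocontinuable functions. {\em St. Petersburg Math. J.}, 5:389--406, 1994.

\bibitem[PS08]{PS} A.~S. Pikovsky and D.~L. Shepelyansky. Destruction of Anderson localization by a weak nonlinearity. {\em Phys. Rev. Lett.}, 100:094101, 2008.

\bibitem[Qui20]{Qui} F.~Quintino. Logarithmic capacity of random $G_\delta$-sets. {\em arXiv:2012.01593}, 2020.

\bibitem[Sim94]{Sim} B.~Simon. Cyclic vectors in the Anderson model. {\em Rev. Math. Phys.}, 6:1183--1185, 1994.

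\bibitem[ST92]{ST} H.~Stahl and V.~Totik. {\em General Orthogonal Polynomials}. Cambridge University Press, 1992.

\bibitem[Wan97]{Wan} J.~Wang. The spectrum of the Laplacian on a manifold of nonnegative Ricci curvature. {\em Math. Res. Lett.}, 4:473--479, 1997.

\bibitem[WZ09]{WZ} W.-M. Wang and Z.~Zhang. Long time Anderson localization for the nonlinear random Schr\"odinger equation. {\em J. Stat. Phys.}, 134:953--968, 2009.

\end{thebibliography}
\end{document}
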